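\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[textwidth=430pt,textheight=640pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
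\DeclareMathOperator{\rk}{rk}

\title[Stable gauge field copies in dimension three]{Stable gauge field copies:\\ The Wu--Yang ambiguity on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Yang observed in 1975 that gauge inequivalent non-abelian connections can have the same curvature. In dimension four this is exceptional: by a theorem of Mostow and Shnider, a generic connection with semisimple structure group is determined by its curvature. We show that generic uniqueness fails in dimension three. For every closed oriented 3-manifold and every compact connected non-abelian Lie group there is a non-empty open set of connections on the trivial bundle, each of which has a gauge inequivalent copy. On the 3-torus there is not even a generic bound for the number of copies: for every $N$ there is a non-empty open set of connections whose curvature has at least $N$ inequivalent potentials. Both results come from a global existence theory for the prescribed curvature equation, whose degenerate linearization we complete to an overdetermined elliptic system.
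\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary}

The subject of this paper is the field copy problem of gauge theory, which goes back to Wu and Yang \cite{WY}. It asks to what extent a connection $A$ is determined by its curvature, or field strength,
\[
F_A=\dd A+\tfrac12[A\wedge A].
\]

\begin{definition*}[Field copies]
Two distinct connections $A,A'$ on a principal bundle are \textbf{copies} of each other if $F_A=F_{A'}$. They are \textbf{nowhere gauge equivalent} if there is no non-empty open subset of the base over which they are related by a gauge transformation.
\end{definition*}

For an abelian group, copies are locally gauge equivalent by the Poincar\'e lemma. Wu and Yang found that this fails for $\mathrm{SU}(2)$. One would like to know whether such examples are accidents, that is, whether at least a generic connection can be recovered from its field strength. The answer depends on the dimension of the base.

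\begin{itemize}
\item In dimension two the equation $F_A=F$ has twice as many unknowns as components, so there is no reason to expect uniqueness.
\item In dimension four the Bianchi identity gives the square linear system $[F_A\wedge(A'-A)]=0$ for a copy $A'$; see Roskies \cite{Ro} and Calvo \cite{Ca}. Mostow and Shnider \cite{MS} proved that, for a semisimple structure group, the connections without copies are generic in the Whitney $C^\infty$-topology.
\item Dimension three is the borderline case. There are as many equations as unknowns, and the Bianchi identity fixes at most a third of the components of $A'$.
\end{itemize}

The third case is the one occurring in the Hamiltonian formulation of Yang--Mills theory, where $F_A$ is the magnetic field. For $\mathrm{SU}(2)$, Freedman and Khuri \cite{FK} constructed continuous families of copies for certain highly symmetric fields, and asked which properties of the field govern the degree of ambiguity. Majumdar and Sharatchandra \cite{MSh} related copies to torsion-free coframes and argued that the three-dimensional ambiguity is only a matter of boundary conditions. The existence side of the problem was studied locally by DeTurck and Talvacchia \cite{DT}, and for real analytic data and semisimple groups by DeTurck, Goldschmidt and Talvacchia \cite{DGT}.

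Neither symmetric examples nor local solutions decide whether copies on a closed manifold survive an arbitrary perturbation of the connection. To our knowledge this question has remained open, even for $\mathrm{SU}(2)$. We show that they can.

\subsection{Summary}

Spaces of smooth forms carry the $C^\infty$-topology. Our first result, Theorem \ref{thm:two}, rules out a three-dimensional version of the theorem of Mostow and Shnider.

\begin{theorem*}[Stable copies on every 3-manifold]
Let $M$ be a closed oriented 3-manifold and $G$ a compact connected non-abelian Lie group. There is a non-empty open set $\mathcal U$ of connections on $M\times G$ such that, for every $A\in\mathcal U$, two nowhere gauge equivalent connections have curvature $F_A$.
\end{theorem*}

If $G$ is simply connected, then all principal $G$-bundles over $M$ are trivial, so that all of them are covered. One might still hope for a generic bound on the number of copies. Theorem \ref{thm:many} excludes this for periodic fields.

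\begin{theorem*}[Arbitrarily many stable copies]
Let $G$ be as above and $N\in\mathbb N$. There is a non-empty open set $\mathcal U_N$ of connections on $\mathbb T^3\times G$ such that, for every $A\in\mathcal U_N$, at least $N$ pairwise nowhere gauge equivalent connections have curvature $F_A$.
\end{theorem*}

It suffices to treat a compact simple Lie algebra $\g$. We view an orthonormal coframe $e$ of $M$ and its Levi-Civita connection $\omega$ as forms with values in a principal subalgebra $\su(2)\subset\g$. Since $\omega$ is torsion-free, $\omega+\lambda e$ and $\omega-\lambda e$ have the same curvature; for $\su(2)$ this mechanism is known, compare \cite{FK,MSh}. The work lies in showing that such a pair persists. This is the content of Theorem \ref{thm:localdiffeo}.

\begin{theorem*}[Global solvability of the prescribed curvature equation]
For all sufficiently large real $\lambda$ outside a discrete set, the map $\Omega^1(M;\g)\to\Omega^2(M;\g)$, $A\mapsto F_A$, is a local diffeomorphism at both $\omega+\lambda e$ and $\omega-\lambda e$.
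\end{theorem*}

The linearization $\dd_A$ of this map is not elliptic, and it does not become elliptic when the Bianchi identity is added: over each covector a Cartan subalgebra is left in the kernel of the symbol. That further identities are hidden in the equation is known from the local theory \cite{DT,DGT}. In Section \ref{sec:elliptic} we construct one from the characteristic polynomial of the adjoint representation, and show that it removes this kernel for the connections we need. The Nash--Moser theorem then reduces everything to the injectivity of $\dd_A$. For real $\lambda$ injectivity can fail because of resonances. In Section \ref{sec:two} we avoid these by analytic continuation from imaginary $\lambda$, in the spirit of Agmon's ellipticity with a parameter \cite{Ag}.

On the torus we start instead with the circles of copies found by Freedman and Khuri. In Section \ref{sec:many} we prove that, for most field strengths of this family, they are non-degenerate critical circles of a Chern--Simons type functional, also in all directions of $\g$ transverse to $\su(2)$. Each circle then leaves a solution behind after perturbation.

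\subsection{Conclusion}

In dimension three the Wu--Yang ambiguity is due neither to symmetry nor to boundary conditions. Even after discarding a meagre set of connections, the magnetic field does not determine the gauge equivalence class of its potential.

\subsection{Notation and conventions}

\begin{itemize}
\item $M$ is a closed oriented 3-manifold with an auxiliary Riemannian metric. The indices $a,b,c\in\{1,2,3\}$ refer to an oriented orthonormal frame and are summed when repeated.
\item $\g$ is a compact simple Lie algebra with invariant scalar product $\langle\cdot,\cdot\rangle$, and $\Int(\g)$ is its adjoint group. We write $(\cdot,\cdot)$ for the induced $L^2$-product and $\tp$ for the formal transpose. These are extended complex \emph{bilinearly} to $\g_\C$.
\item A connection is an element $A\in\Omega^1(M;\g)$, and a complex connection is an element of $\Omega^1(M;\g_\C)$. The covariant derivative $\nabla$ combines $\dd+\ad A$ with the Levi-Civita connection on tensor indices.
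\item The symbol of order $m$ of a differential operator of order at most $m$ is obtained by replacing $\nabla_a$ with $\xi_a$ in the terms of order $m$.
\end{itemize}

\subsection{Assumed background}

We use standard linear elliptic theory and the representation theory of $\su(2)$. The two further inputs, due to Kostant and Hamilton, are stated in the next section.

\section{Preliminaries}

\subsection{The magnetic field}

We put $B=B_A\coloneqq *F_A$ and $B(\xi)\coloneqq\xi_aB_a$. The derivative of $A\mapsto B_A$ is
\[
L_A\coloneqq *\dd_A,\qquad (L_A\eta)_a=\varepsilon_{abc}\nabla_b\eta_c .
\]
Stokes' theorem gives $L_A^\tp=L_A$, and $\dd_A^2=[F_A\wedge\cdot\,]$ gives
\begin{equation}\label{eq:basic}
(L_A\nabla f)_a=[B_a,f],\qquad \nabla_a(L_A\eta)_a=[B_a,\eta_a]
\end{equation}
for all functions $f$ and 1-forms $\eta$ with values in $\g_\C$. Moreover, $B_A$ is the $L^2$-gradient of
\[
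\mathrm{CS}(A)\coloneqq\int_M\tfrac12\langle A\wedge \dd A\rangle+\tfrac16\langle A\wedge[A\wedge A]\rangle .
\]

\subsection{The principal three-dimensional subalgebra}

An element of $\g$ is \textbf{regular} if its centralizer has dimension $\rk\g$. In that case the centralizer is a maximal abelian subalgebra.

\begin{theorem}[Principal $\su(2)$; Kostant \cite{Ko}]\label{thm:kostant}
There are $J_1,J_2,J_3\in\g$ with $[J_a,J_b]=\varepsilon_{abc}J_c$ such that:
\begin{enumerate}
\item $J(\xi)\coloneqq\xi_aJ_a$ is regular for all $\xi\in\R^3\setminus\{0\}$;
\item only the identity of $\Int(\g)$ fixes all $J_a$;
\item $\g_\C$ is a direct sum of irreducible $\su(2)$-modules $V_j$ of dimension $2j+1$ with integers $j\ge1$, and $j=1$ occurs exactly once.
\end{enumerate}
\end{theorem}

Here the $j$ are the exponents of $\g$. Item (2) holds because the stabilizer of $J_3$ is a maximal torus, and $J_1+\ii J_2$ is a combination of simple root vectors for this torus in which all simple roots occur.

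We write $J_\pm\coloneqq J_1\pm\ii J_2$, and use the same notation for the components of 1-forms. Let
\[
H\coloneqq\ii\ad J_3,\qquad X\coloneqq\ii\ad J_+,\qquad Y\coloneqq\ii\ad J_- .
\]
Each $V_j$ has a basis $v_{-j},\dots,v_j$ with
\begin{equation}\label{eq:ladder}
Hv_m=mv_m,\quad Xv_m=\gamma_mv_{m+1},\quad Yv_m=\gamma_{m-1}v_{m-1},\quad \gamma_m=\sqrt{(j-m)(j+m+1)} .
\end{equation}
We set $\gamma_m=0$ unless $-j\le m\le j-1$.

\subsection{The Nash--Moser theorem}

We use the terminology of \cite{Ha}. Spaces of smooth sections over $M$ are tame, non-linear differential operators are smooth tame maps, and so are compositions of smooth tame maps.

\begin{theorem}[Nash--Moser and elliptic families; {Hamilton \cite[III.1.1.1 and II.3.3.3]{Ha}}]\label{thm:hamilton}
\leavevmode
\begin{enumerate}
\item Let $\Psi$ be a smooth tame map from an open subset of a tame space to a tame space. If all derivatives of $\Psi$ are bijective and their inverses form a smooth tame family, then $\Psi$ is a local diffeomorphism.
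\item Consider linear elliptic differential operators $P$ of a fixed order on a closed manifold, bordered to $(\eta,x)\mapsto(P\eta+\iota x,\pi\eta)$ by fixed continuous linear maps $\iota$ from, and $\pi$ to, finite-dimensional spaces. Bijectivity of the bordered operator is an open condition on the coefficients of $P$, and the inverses form a smooth tame family.
\end{enumerate}
\end{theorem}

\subsection{From distinct potentials to inequivalent potentials}

\begin{lemma}[Reduction to a simple ideal]\label{lem:reduction}
Let $G$ be a compact connected Lie group whose Lie algebra has $\g$ as a simple ideal, and let $B^0\in\Omega^1(M;\g)$. Assume that
\begin{enumerate}
\item at each point the triple $(B^0_1,B^0_2,B^0_3)$ has trivial stabilizer in $\Int(\g)$;
\item every $B$ near $B^0$ is the magnetic field of $N$ connections in $\Omega^1(M;\g)$, any two of which differ at every point of $M$.
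\end{enumerate}
Then there is a non-empty open set $\mathcal U$ of connections on $M\times G$ such that, for every $A\in\mathcal U$, there are $N$ pairwise nowhere gauge equivalent connections with curvature $F_A$.
\end{lemma}

\begin{proof}
For a linear action of a compact Lie group, the points with trivial stabilizer form an open set by the slice theorem. Hence $B^0$ has an open neighbourhood $\mathcal V$ all of whose elements have pointwise trivial stabilizer and have $N$ potentials as in (2). Split the Lie algebra of $G$ into ideals $\g\oplus\g'$. Connections and their curvatures split accordingly. Let $\mathcal U$ consist of the connections whose $\g$-component has its magnetic field in $\mathcal V$. This set is open and non-empty.

Given $A\in\mathcal U$, keep its $\g'$-component and replace its $\g$-component by each of the $N$ potentials from (2). The curvature does not change. Suppose that a gauge transformation relates two of these connections over an open set. Its image in $\Int(\g)$ fixes their common magnetic field, and so is the identity. The two $\g$-components therefore agree on that open set, which must be empty by (2).
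\end{proof}

\section{An elliptic completion of the linearized curvature}\label{sec:elliptic}

\subsection{An identity beyond the Bianchi identity}

The symbol of $L_A$ at $\xi\neq0$ has kernel $\xi\otimes\g_\C$. The second identity in \eqref{eq:basic} cuts this down to $\xi\otimes\ker\ad B(\xi)$. To control what is left we need a polynomial substitute for the projection onto a centralizer.

Let $n\coloneqq\dim\g-\rk\g\ge2$. For $y\in\g_\C$ write $\det(\zeta-\ad y)=\zeta^{\rk\g}\chi_y(\zeta)$, and put
\[
\Pi(y)\coloneqq\chi_y(\ad y)\in\mathrm{End}(\g_\C).
\]
This is a homogeneous polynomial of degree $n$ in $y$. If $y\in\g$ is regular, then $\Pi(y)$ is the orthogonal projection onto $\ker\ad y$, multiplied by $\chi_y(0)\neq0$. Regular elements are dense in $\g$, so we have the polynomial identity
\begin{equation}\label{eq:adPi}
\ad y\circ\Pi(y)=0\qquad\text{for all }y\in\g_\C .
\end{equation}

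Let $A$ be a complex connection. Expand $\Pi(B(\xi))=\Pi^I\xi_I$, where $I=(a_1,\dots,a_n)$ and $\Pi^I$ is a symmetric tensor with values in $\mathrm{End}(\g_\C)$. Put
\[
U_a(\xi)\coloneqq\ad B_a\circ\Pi(B(\xi)),\qquad K_a(\xi)\coloneqq\frac1{n+1}\,\varepsilon_{abc}\frac{\partial U_c}{\partial\xi_b}.
\]
We have $\xi_aU_a=0$ by \eqref{eq:adPi}. Together with Euler's identity this gives
\begin{equation}\label{eq:koszul}
\varepsilon_{abc}\,\xi_bK_c=\frac1{n+1}\Bigl(\xi_b\frac{\partial U_b}{\partial\xi_a}-\xi_b\frac{\partial U_a}{\partial\xi_b}\Bigr)=-U_a .
\end{equation}
For a function $f$ with values in $\g_\C$ let $\Gamma f\coloneqq\Pi^I\nabla_If$. In the same way the polynomial $K_a(\xi)$ defines an operator $K$ of order $n-1$ from functions to 1-forms.

\begin{lemma}[Cancellation of the leading orders]\label{lem:W}
The operator $W\coloneqq L_A\circ(\nabla\Gamma+K)$ has order at most $n-1$, and its symbol $\sigma(W)$ of order $n-1$ satisfies
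\begin{equation}\label{eq:theta}
\xi_a\,\sigma(W)_a(\xi)=\Theta(\xi)\coloneqq\ad B_a\circ(\nabla_a\Pi^I)\,\xi_I .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:basic} we have $(Wf)_a=[B_a,\Gamma f]+(L_AKf)_a$. Both terms have order at most $n$, and their symbols of order $n$ cancel by \eqref{eq:koszul}. The second identity in \eqref{eq:basic} gives
\[
\nabla_a(Wf)_a=\bigl[B_a,(\nabla_a\Pi^I)\nabla_If\bigr]+\bigl[B_a,\Pi^I\nabla_a\nabla_If\bigr]+\bigl[B_a,(Kf)_a\bigr].
\]
The last term has order at most $n-1$. So does the middle one: the total symmetrization of its coefficient vanishes by \eqref{eq:adPi}, and by the Ricci identity $\nabla^{n+1}f$ differs from its symmetrization by an operator of order at most $n-1$. Comparing symbols of order $n$ yields \eqref{eq:theta}.
\end{proof}

\begin{definition}[Elliptic connections]\label{def:elliptic}
For a complex connection $A$ consider the operators
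\[
E_1\eta\coloneqq L_A\eta,\qquad E_2\eta\coloneqq[B_a,\eta_a],\qquad E_3\eta\coloneqq W^\tp\eta
\]
of orders at most $d_1=1$, $d_2=0$ and $d_3=n-1$. We call $A$ \textbf{elliptic} if, for every real covector $\xi\neq0$, their symbols of these orders have trivial common kernel.
\end{definition}

By \eqref{eq:basic} and $L_A^\tp=L_A$ there are differential operators $Q_i$ with
\begin{equation}\label{eq:factor}
E_i=Q_iL_A,\qquad Q_1=\mathrm{id}.
\end{equation}
In particular, the common kernel of the $E_i$ is $\ker L_A$.

\begin{remark}[First properties]\label{rem:properties}
In local coordinates the coefficients of $E_i$ and $Q_i$ are smooth functions of finitely many derivatives of the metric and of $A$, polynomial in the latter. Hence ellipticity is an open condition on these derivatives. Rescaling the metric by a constant multiplies each $E_i$ by a non-zero constant, and so does not affect ellipticity.

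Let $\Lambda$ be the identity plus the connection Laplacian of the metric, formed with the trivial connection on $\g$. If $A$ is elliptic, then
\begin{equation}\label{eq:P0}
P^0_A\coloneqq\sum_{i=1}^3E_i^*\Lambda^{n-d_i}E_i
\end{equation}
is a strongly elliptic operator of order $2n$, where $E_i^*$ is the Hermitian adjoint. G\aa rding's inequality gives
\begin{equation}\label{eq:garding}
\|\eta\|_{H^n}\le C\Bigl(\|\eta\|_{L^2}+\sum_i\|E_i\eta\|_{H^{n-d_i}}\Bigr).
\end{equation}
\end{remark}

\begin{lemma}[A criterion for ellipticity]\label{lem:criterion}
On an open subset of Euclidean $\R^3$ let $A_a=\kappa S_{ab}J_b$, where $\kappa\in\C\setminus\{0\}$ is constant and $S$ is a field of positive definite real symmetric matrices. Assume that $B_a=\mu J_a$ with a constant $\mu\in\C\setminus\{0\}$. Then $A$ is elliptic.
\end{lemma}

\begin{proof}
Let $\ft$ be the centralizer of $J(\xi)$ and $\pi$ the orthogonal projection onto it. An element in the kernel of the first two symbols has the form $\xi\otimes y$ with $y\in\ft_\C$. By \eqref{eq:theta}, it lies in the kernel of the third symbol if and only if $\langle y,\Theta(\xi)f\rangle=0$ for all $f\in\g_\C$.

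We have $\Pi(B(\xi))=\rho\,\pi$ for some $\rho\neq0$. Since $\Pi^I$ is constant, $\nabla_a\Pi^I=[\ad A_a,\Pi^I]$. For $f\in\ft_\C$ we have $\pi[A_a,f]=0$, because $\ft$ is abelian, and hence $\Theta(\xi)f=\rho\,[B_a,[A_a,f]]$. Choosing $f=\bar y$ we get
\[
0=\langle y,\Theta(\xi)\bar y\rangle=-\rho\mu\kappa\,S_{ab}\bigl\langle[J_a,y],\overline{[J_b,y]}\bigr\rangle .
\]
Thus $y$ commutes with all $J_a$, and $y=0$ by Theorem \ref{thm:kostant}(3).
\end{proof}

\subsection{Local inversion of the curvature map}

The rank one correction in the next statement is only needed for the torus. Until then we take $w=0$.

\begin{proposition}[Injectivity suffices]\label{prop:inverse}
Let $A^0$ be a real elliptic connection and $w\in\Omega^1(M;\g)$. If the operator $\eta\mapsto L_{A^0}\eta+(\eta,w)w$ is injective on $\Omega^1(M;\g)$, then
\[
\Psi(A)\coloneqq B_A+(A-A^0,w)\,w
\]
maps a neighbourhood of $A^0$ diffeomorphically onto a neighbourhood of $B_{A^0}$.
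\end{proposition}

\begin{proof}
The derivative of $\Psi$ is the formally symmetric operator $L'_A=L_A+(\cdot,w)w$. Put
\[
Z_A\coloneqq\sum_iQ_i^\tp\Lambda^{n-d_i}Q_i,\qquad P_A\coloneqq L_A'Z_AL_A' .
\]
By \eqref{eq:factor} we have $L_AZ_AL_A=P_A^0$. Hence $P_A-P^0_A$ is a finite sum of operators $(\cdot,u(A))\,u'(A)$, where $u$ and $u'$ are smooth tame maps. Since $Q_1=\mathrm{id}$,
\[
(P_A\eta,\eta)\ge\|L'_A\eta\|^2_{L^2}.
\]
So $P_{A^0}$ is injective. It is a finite rank perturbation of a formally self-adjoint elliptic operator, hence has index zero and is bijective.

Let $\mathcal K$ be the finite-dimensional kernel of $P^0_{A^0}$, and $\pi$ the $L^2$-projection onto $\mathcal K$. On $\Omega^1(M;\g)\times\mathcal K$ the operator $D_A(\eta,x)\coloneqq(P_A^0\eta+x,\pi\eta)$ is bijective for $A=A^0$. By Theorem \ref{thm:hamilton}(2) it has a smooth tame family of inverses near $A^0$. We can write $P_A\oplus\mathrm{id}_{\mathcal K}=D_A+\alpha_A\beta_A$, with smooth tame families of linear maps $\beta_A$ into, and $\alpha_A$ out of, a fixed finite-dimensional space. The finite matrix $1+\beta_AD_A^{-1}\alpha_A$ is invertible at $A^0$, hence near $A^0$, and
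\[
(D_A+\alpha_A\beta_A)^{-1}=D_A^{-1}-D_A^{-1}\alpha_A\bigl(1+\beta_AD_A^{-1}\alpha_A\bigr)^{-1}\beta_AD_A^{-1}.
\]
Thus $P_A^{-1}$ exists near $A^0$ and is a smooth tame family.

Now $P_A^{-1}L_A'Z_A$ is a left inverse of $L_A'$, and $Z_AL'_AP_A^{-1}$ is a right inverse. So $L'_A$ is bijective with a smooth tame family of inverses, and Theorem \ref{thm:hamilton}(1) applies.
\end{proof}

\subsection{Analytic families}

The following is the usual analytic Fredholm argument, adapted to an overdetermined system.

\begin{lemma}[Injectivity propagates]\label{lem:analytic}
Let $\mathcal D$ be a connected open subset of $\R$ or of $\C$. Let $A^\zeta$, $\zeta\in\mathcal D$, be an analytic family of elliptic complex connections, contained in a finite-dimensional space of forms. Let $\mathcal W$ be a closed subspace of the $\g_\C$-valued 1-forms of class $L^2$. If $\mathcal W\cap\ker L_{A^\zeta}=0$ for one $\zeta$, then this holds for all $\zeta$ outside a closed discrete subset of $\mathcal D$.
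\end{lemma}

\begin{proof}
The bounded operators
\[
(E_1,E_2,E_3)\colon\mathcal W\cap H^n\longrightarrow\bigoplus_iH^{n-d_i}
\]
depend analytically on $\zeta$. By \eqref{eq:garding} they have closed range and finite-dimensional kernel. By \eqref{eq:factor} and elliptic regularity this kernel is $\mathcal W\cap\ker L_{A^\zeta}$ and consists of smooth forms.

Let $\mathcal K$ and $\mathcal R$ be the kernel and the range at some $\zeta_0$. Near $\zeta_0$ the block $\mathcal K^\perp\to\mathcal R$ is invertible. Hence the kernel at $\zeta$ is isomorphic to the kernel of the Schur complement $\mathcal K\to\mathcal R^\perp$, which is analytic in $\zeta$. The latter kernel is non-trivial exactly when the images of a fixed basis of $\mathcal K$ have vanishing exterior product. So the exceptional set is locally the zero set of an analytic function of one variable. As $\mathcal D$ is connected, it is discrete or all of $\mathcal D$.
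\end{proof}

\section{Stable copies on every closed oriented three-manifold}\label{sec:two}

\subsection{The flat models and their linearization}

We write $z=x^3$ on $\R^3$.

\begin{example}[Helical waves; Freedman and Khuri \cite{FK}]\label{ex:waves}
For $k>0$ and $-1<t<1$ let $h\coloneqq k/(1-t^2)$, and define $A^{k,t}$ by
\begin{equation}\label{eq:wave}
A_\pm=h\bigl(J_\pm+t\,\ee^{\mp\ii kz}J_\mp\bigr),\qquad A_3=kJ_3 .
\end{equation}
Equivalently, $A_a=S_{ab}J_b$ with the positive definite matrix
\[
S=\begin{pmatrix}h(1+t\cos kz)&-ht\sin kz&0\\-ht\sin kz&h(1-t\cos kz)&0\\0&0&k\end{pmatrix}.
\]
Using $[J_3,J_\pm]=\mp\ii J_\pm$ we find
\[
-\ii B_+=\partial_zA_++[A_3,A_+]=-\ii khJ_+,\qquad B_3=[A_1,A_2]=h^2(1-t^2)J_3 .
\]
Hence
\begin{equation}\label{eq:waveB}
B_a=\frac{k^2}{1-t^2}\,J_a .
\end{equation}
For $t=0$ we also allow any $k\in\C\setminus\{0\}$, which gives the constant connection $A^{k,0}=kJ_a\dd x^a$. All these connections are elliptic by Lemma \ref{lem:criterion}.
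\end{example}

The operator $L_{A^{k,t}}$ respects the decomposition of $\g_\C$ into the modules $V_j$. For a $V_j$-valued 1-form $\eta$ depending only on $z$, the equation $L_{A^{k,t}}\eta=0$ reads
\begin{equation}\label{eq:ode}
\begin{aligned}
(\ii\partial_z+kH)\eta_+&=h\bigl(X+t\,\ee^{-\ii kz}Y\bigr)\eta_3,\\
(\ii\partial_z+kH)\eta_-&=h\bigl(Y+t\,\ee^{\ii kz}X\bigr)\eta_3,\\
\bigl(Y+t\,\ee^{\ii kz}X\bigr)\eta_+&=\bigl(X+t\,\ee^{-\ii kz}Y\bigr)\eta_- .
\end{aligned}
\end{equation}
Put $\varphi_{m,\nu}\coloneqq\ee^{\ii k(m-\nu)z}v_m$. By \eqref{eq:ladder} we have $(\ii\partial_z+kH)\varphi_{m,\nu}=k\nu\varphi_{m,\nu}$ and
\begin{align*}
X\varphi_{m,\nu}&=\gamma_m\varphi_{m+1,\nu+1},&\ee^{\ii kz}X\varphi_{m,\nu}&=\gamma_m\varphi_{m+1,\nu},\\
Y\varphi_{m,\nu}&=\gamma_{m-1}\varphi_{m-1,\nu-1},&\ee^{-\ii kz}Y\varphi_{m,\nu}&=\gamma_{m-1}\varphi_{m-1,\nu}.
\end{align*}
Therefore \eqref{eq:ode} couples the exponential modes only in finite \textbf{blocks}. A block is specified by a number $\ell$ and a parity. With $m$ running through the integers of that parity and $\nu_m\coloneqq\ell+m/2$, it consists of the forms
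\[
\eta_3=k\sum_{|m|\le j}s_m\varphi_{m,\nu_m},\quad
\eta_+=h\sum_{|m-1|\le j}p_m\varphi_{m-1,\nu_m},\quad
\eta_-=h\sum_{|m+1|\le j}q_m\varphi_{m+1,\nu_m}.
\]
Coefficients outside these ranges are read as zero. On a block, \eqref{eq:ode} is the square linear system
\begin{align}
\nu_mp_m&=\gamma_{m-2}s_{m-2}+t\gamma_{m-1}s_m&&(|m-1|\le j),\label{eq:p}\\
\nu_mq_m&=\gamma_{m+1}s_{m+2}+t\gamma_ms_m&&(|m+1|\le j),\label{eq:q}\\
\gamma_mp_{m+2}+t\gamma_{m-1}p_m&=\gamma_{m-1}q_{m-2}+t\gamma_mq_m&&(|m|\le j).\label{eq:s}
\end{align}

\begin{lemma}[Resonances of the constant connection]\label{lem:resonance}
For $t=0$, a block is singular only if for some $m$ of its parity
\begin{equation}\label{eq:res}
0<|m|<j\ \text{ and }\ m-\nu_m=\frac{j(j+1)}m,\qquad\text{or}\qquad m=\pm(j+1)\ \text{ and }\ m-\nu_m=\pm j .
\end{equation}
Consequently, if $k\in\C\setminus\{0\}$, $\xi\in\R^3$, and $L_{A^{k,0}}$ annihilates a non-zero plane wave $\ee^{\ii\xi\cdot x}\eta^0$, then $|\xi|/k$ is a non-zero rational number.
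\end{lemma}

\begin{proof}
For $t=0$ the system splits into subsystems for the triples $(s,p,q)=(s_m,p_{m+2},q_{m-2})$. With $\nu=\nu_m$ these are
\[
(\nu+1)p=\gamma_ms,\qquad(\nu-1)q=\gamma_{m-1}s,\qquad\gamma_mp=\gamma_{m-1}q,
\]
where unknowns and equations outside their ranges are omitted.

$\bullet$ For $|m|<j$ the determinant is $\gamma_m^2(\nu-1)-\gamma_{m-1}^2(\nu+1)=2\bigl(m(m-\nu)-j(j+1)\bigr)$.

$\bullet$ For $m=j$ the unknown $p$ is absent. The last equation gives $q=0$, and then the second gives $s=0$. The case $m=-j$ is symmetric.

$\bullet$ For $m=j+1$ only $(\nu-1)q=0$ remains, and for $m=-j-1$ only $(\nu+1)p=0$.

This proves \eqref{eq:res}. A rotation of $\R^3$, combined with the corresponding inner automorphism of $\g$, preserves $A^{k,0}$. So for the last claim we may assume $\xi=(0,0,|\xi|)$. All three modes of the $m$-th subsystem have frequency $k(m-\nu_m)$, and the claim follows from \eqref{eq:res}.
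\end{proof}

\subsection{Proof of stability}

An oriented 3-manifold is parallelizable, so we may fix an oriented orthonormal coframe $e^1,e^2,e^3$ on $M$. Put $e\coloneqq e^aJ_a$. The Levi-Civita connection is the form $\omega\in\Omega^1(M;\su(2))$ with $\dd e+[\omega\wedge e]=0$. Since $\frac12[e\wedge e]=*e$, we have for all $\lambda\in\C$
\begin{equation}\label{eq:even}
B_{\omega+\lambda e}=B_\omega+\lambda^2e .
\end{equation}

\begin{theorem}[Global solvability of the prescribed curvature equation]\label{thm:localdiffeo}
There is a $\lambda_0>0$ such that, for all real $\lambda>\lambda_0$ outside a discrete set, the map $A\mapsto F_A$ is a local diffeomorphism $\Omega^1(M;\g)\to\Omega^2(M;\g)$ at $\omega+\lambda e$ and at $\omega-\lambda e$.
\end{theorem}

\begin{proof}
$\bullet$ \emph{Blowing up.} Let $\lambda_i\in\C$ with $|\lambda_i|\to\infty$ and $\lambda_i/|\lambda_i|\to\kappa$, and let $x_i\in M$. Multiply the metric by $|\lambda_i|^2$, and use normal coordinates of the rescaled metric centred at $x_i$, with axes along the given frame. In these coordinates the metrics converge to the Euclidean one, $\omega$ converges to $0$, and $|\lambda_i|e^a$ converges to $\dd x^a$, all in $C^\infty_{\mathrm{loc}}(\R^3)$. Thus $\omega+\lambda_ie$ converges to $A^{\kappa,0}$.

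$\bullet$ \emph{Ellipticity.} The limit $A^{\kappa,0}$ is elliptic. By Remark \ref{rem:properties}, $\omega+\lambda_ie$ is elliptic at $x_i$ for large $i$. As the sequences were arbitrary, there is a $\lambda_0$ such that $\omega+\lambda e$ is elliptic on all of $M$ for every $\lambda$ in the connected set $\mathcal D=\{\lambda\in\C:|\lambda|>\lambda_0\}$.

$\bullet$ \emph{Injectivity for large imaginary $\lambda$.} Suppose that $L_{\omega+\lambda_ie}\,\eta_i=0$ with $\eta_i\neq0$, where $\lambda_i=\ii\tau_i$ and $\tau_i\to+\infty$. Normalize $\eta_i$ so that its pointwise norm in the rescaled metric has maximum $1$, attained at $x_i$, and blow up at these points. The $\eta_i$ are annihilated by the operators \eqref{eq:P0} of the rescaled metrics, whose coefficients converge to those of an elliptic operator. By interior estimates a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a bounded form $\eta$ on $\R^3$ with $|\eta(0)|=1$ and $L_{A^{\ii,0}}\eta=0$.

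This system has constant coefficients, so the Fourier transform $\hat\eta$ is a tempered distribution annihilated by a square matrix of polynomials in $\xi$. Since $|\xi|/\ii$ is never a non-zero rational number, Lemma \ref{lem:resonance} shows that this matrix is invertible at every $\xi\in\R^3$. Hence $\hat\eta=0$, a contradiction.

$\bullet$ \emph{Back to real $\lambda$.} By Lemma \ref{lem:analytic}, $L_{\omega+\lambda e}$ is injective for all $\lambda\in\mathcal D$ outside a closed discrete subset. If $\lambda$ is real and neither $\lambda$ nor $-\lambda$ lies in that subset, Proposition \ref{prop:inverse} with $w=0$ gives the claim.
\end{proof}

\begin{theorem}[Stable copies on every 3-manifold]\label{thm:two}
Let $M$ be a closed oriented 3-manifold and $G$ a compact connected non-abelian Lie group. There is a non-empty open set $\mathcal U$ of connections on $M\times G$ such that, for every $A\in\mathcal U$, two nowhere gauge equivalent connections have curvature $F_A$. In particular, the connections which are determined by their curvature up to gauge equivalence are not dense.
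\end{theorem}

\begin{proof}
Let $\g$ be a simple ideal of the Lie algebra of $G$, choose a large $\lambda$ as in Theorem \ref{thm:localdiffeo}, and put $B^0\coloneqq B_\omega+\lambda^2e$. The components of $\lambda^{-2}B^0$ are uniformly close to $(J_1,J_2,J_3)$, so their stabilizer is trivial by Theorem \ref{thm:kostant}(2). By \eqref{eq:even}, both $\omega+\lambda e$ and $\omega-\lambda e$ have magnetic field $B^0$. Hence every $B$ near $B^0$ has one potential near each of them. The difference of these potentials is close to $2\lambda e$ and therefore vanishes nowhere. Now apply Lemma \ref{lem:reduction} with $N=2$. For the last claim note that $A$ is gauge equivalent to at most one of the two connections.
\end{proof}

\section{Arbitrarily many stable copies on the torus}\label{sec:many}

Let $\delta\coloneqq2^{1/4}$, and realize the 3-torus as the flat manifold
\[
M=\R^2/(2\pi\delta^{-1}\Z^2)\times\R/2\pi\Z,\qquad e=J_a\dd x^a .
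\]
For a positive integer $k$ the connection $A^{k,t}$ descends to $M$. Its magnetic field \eqref{eq:waveB} is invariant under translations. Thus $\partial_zA^{k,t}\in\ker L_{A^{k,t}}$, and this form is non-zero for $t\neq0$.

\subsection{Non-degeneracy of the helical waves}

\begin{lemma}[The blocks for generic amplitude]\label{lem:blocks}
Let $j\ge1$ and $\ell\in\R$, and fix a parity. For all but finitely many $t$ the system \eqref{eq:p}--\eqref{eq:s} has only the trivial solution, with one exception: for $j=1$, $\ell=0$ and even $m$, the solution space is one-dimensional for all $t\neq0$.
\end{lemma}

\begin{proof}
The determinant of the system is a polynomial in $t$. Outside the exceptional case it is therefore enough to find one real $t$, of any size, where it does not vanish. By Lemma \ref{lem:resonance} we can take $t=0$ unless \eqref{eq:res} holds. The substitution
\[
(\ell,s_m,p_m,q_m)\mapsto(-\ell,s_{-m},-q_{-m},-p_{-m})
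\]
preserves the system, because $\gamma_{-m}=\gamma_{m-1}$. So we may assume $\ell\ge0$. The first alternative in \eqref{eq:res} gives $\ell=j(j+1)/|m|-|m|/2>(j+3)/2$. The second gives $\ell=(j-1)/2$, with parity $m\equiv j+1\pmod 2$.

$\bullet$ \emph{The case $\ell>(j+3)/2$.} Here $j\ge2$, and $\nu_m>1$ for all $|m|\le j+1$. Eliminating $p$ and $q$ turns \eqref{eq:s} into $Ts=0$, where $T$ is the symmetric tridiagonal matrix with
\[
T_{m,m}=\frac{\gamma_m^2}{\nu_m+1}-\frac{\gamma_{m-1}^2}{\nu_m-1}+\frac{2m}{\nu_m}\,t^2,\qquad
T_{m,m+2}=-\frac{\gamma_m\gamma_{m+1}}{\nu_m(\nu_m+1)}\,t .
\]
Let $t\to\infty$. The submatrix on the indices $m\neq0$, divided by $t^2$, converges to the invertible diagonal matrix with entries $2m/\nu_m$. If $0$ is not an index, we are done. Otherwise $T$ is invertible exactly when the Schur complement of this submatrix is non-zero. Since $\gamma_0^2=\gamma_{-1}^2=j(j+1)$ and $\gamma_1^2=\gamma_{-2}^2=(j-1)(j+2)$, the Schur complement converges to
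\begin{equation}\label{eq:schur}
j(j+1)\left(-\frac2{\ell^2-1}-\frac{(j-1)(j+2)}{4\ell^2(\ell+1)}+\frac{(j-1)(j+2)}{4\ell^2(\ell-1)}\right),
\end{equation}
the three terms coming from the indices $0$, $2$ and $-2$. This equals
\[
\frac{2j(j+1)}{\ell^2-1}\left(\frac{(j-1)(j+2)}{4\ell^2}-1\right),
\]
which is non-zero because $4\ell^2>(j+3)^2$.

$\bullet$ \emph{The case $\ell=(j-1)/2$ and $m\equiv j+1\pmod2$.} Let $t\neq0$. We have $\nu_m=0$ exactly for $m=1-j$, and \eqref{eq:p} with this index gives $s_{1-j}=0$.

If $j=1$, then $s_0=0$ implies $p_2=q_{-2}=0$, and the only remaining condition is $p_0=q_0$. This is the exceptional case.

If $j\ge2$, then \eqref{eq:q} with $m=1-j$ also gives $s_{3-j}=0$. The equations \eqref{eq:s} with $m\ge5-j$ involve only those $p_i$ and $q_i$ with $\nu_i\ge1$. They become $T's=0$, where $T'$ is given by the same formulas as $T$, on the indices $5-j\le m\le j-1$. For $j=2$ there are no such indices. As before, $T'$ is invertible for large $t$ unless $0$ is an index, which happens only for odd $j\ge5$. For odd $j\ge7$ the Schur complement converges to \eqref{eq:schur}, which is non-zero because $4\ell^2=(j-1)^2\neq(j-1)(j+2)$. For $j=5$ the index $-2$ is absent. The last term of \eqref{eq:schur} is then missing, and the limit is negative.

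So for large $t$ all $s_m$ vanish. By \eqref{eq:p} and \eqref{eq:q} the same is true for $p_m$ and $q_m$ with $m\neq1-j$. Finally \eqref{eq:s} with $m=3-j$ gives $q_{1-j}=0$, and \eqref{eq:s} with $m=1-j$ gives $p_{1-j}=0$.
\end{proof}

\begin{proposition}[Only the translation mode survives]\label{prop:kernel}
For every positive integer $k$ and all $t\in(0,1)$ outside a countable set, the kernel of $L_{A^{k,t}}$ on $M$ is spanned by $\partial_zA^{k,t}$.
\end{proposition}

\begin{proof}
The operator commutes with averaging over the tori $z=\mathrm{const}$. So its kernel is the direct sum of a part depending only on $z$ and a part in the space $\mathcal W$ of forms with vanishing averages.

$\bullet$ The Fourier modes of the forms depending only on $z$ are distributed over countably many blocks, all with real $\ell$. The component of a solution in each block is again a solution. As $V_1$ occurs only once in $\g_\C$, Lemma \ref{lem:blocks} shows that the first part of the kernel has dimension at most one for all but countably many $t$.

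$\bullet$ The frequencies occurring in $\mathcal W$ are $\xi=(\delta n_1,\delta n_2,n_3)$ with integers $n_i$ and $(n_1,n_2)\neq(0,0)$. For these, $|\xi|^2=\sqrt2\,(n_1^2+n_2^2)+n_3^2$ is irrational. By Lemma \ref{lem:resonance} the second part of the kernel is trivial for $t=0$. The family $A^{k,t}$, $-1<t<1$, is analytic and elliptic, so by Lemma \ref{lem:analytic} this part is trivial for all $t$ outside a discrete set.
\end{proof}

\subsection{Persistence of the circles}

We now perturb a non-degenerate critical circle. The reduction to a function on the circle is a standard variational device; compare \cite{We}.

\begin{lemma}[Each circle leaves a solution]\label{lem:circle}
Let $A^0=A^{k,t}$ with $k$ and $t$ as in Proposition \ref{prop:kernel}, and let $\epsilon>0$. Every $B$ sufficiently close to $B_{A^0}$ is the magnetic field of a connection which is uniformly $\epsilon$-close to a translate of $A^0$ in the $z$-direction.
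\end{lemma}

\begin{proof}
For $\theta\in\R/2\pi\Z$ let $R_\theta$ be the pullback by $z\mapsto z+\theta$. Put $A^\theta\coloneqq R_\theta A^0$ and $w^\theta\coloneqq\partial_\theta A^\theta$. The operator $L_{A^0}+(\cdot,w^0)w^0$ is injective. Indeed, if it annihilates $\eta$, then pairing with $w^0\in\ker L_{A^0}$ gives $(\eta,w^0)=0$. So $\eta\in\ker L_{A^0}=\R w^0$, and $\eta=0$.

Let $\Psi^{-1}$ be the local inverse provided by Proposition \ref{prop:inverse} for $w=w^0$. Since $B_{A^0}$ is invariant under the $R_\theta$, for $B$ close to $B_{A^0}$ we obtain a smooth loop of connections
\[
C^\theta\coloneqq R_\theta\Psi^{-1}(R_{-\theta}B).
\]
As $B\to B_{A^0}$, the difference $C^\theta-A^\theta$ tends to zero uniformly in $\theta$. By construction,
\begin{equation}\label{eq:loop}
B_{C^\theta}+u(\theta)\,w^\theta=B,\qquad\text{where }u(\theta)\coloneqq(C^\theta-A^\theta,w^\theta).
\end{equation}
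Consider the periodic function
\[
\Phi(\theta)\coloneqq\mathrm{CS}(C^\theta)-(C^\theta,B)+\tfrac12u(\theta)^2 .
\]
In its derivative the terms containing $\partial_\theta C^\theta$ cancel by \eqref{eq:loop}, and we are left with
\[
\Phi'(\theta)=u(\theta)\Bigl(-\|w^0\|_{L^2}^2+(C^\theta-A^\theta,\partial_\theta w^\theta)\Bigr).
\]
For $B$ close to $B_{A^0}$ the second factor has no zeros. Hence $u$ vanishes at a maximum of $\Phi$, and there \eqref{eq:loop} says $B_{C^\theta}=B$.
\end{proof}

\begin{theorem}[Arbitrarily many stable copies]\label{thm:many}
Let $G$ be a compact connected non-abelian Lie group and $N\in\mathbb N$. There is a non-empty open set $\mathcal U_N$ of connections on $\mathbb T^3\times G$ such that, for every $A\in\mathcal U_N$, at least $N$ pairwise nowhere gauge equivalent connections have curvature $F_A$.
\end{theorem}

\begin{proof}
Let $\g$ be a simple ideal of the Lie algebra of $G$. For $\lambda>N$ and $k=1,\dots,N$ put $t_k\coloneqq\sqrt{1-k^2/\lambda^2}$. Each $t_k$ is an injective function of $\lambda$. So we can choose $\lambda$ such that no $t_k$ lies in the corresponding exceptional set of Proposition \ref{prop:kernel}.

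By \eqref{eq:waveB}, all the connections $A^{k,t_k}$ have the magnetic field $B^0=\lambda^2e$, whose stabilizer is trivial at every point. By Lemma \ref{lem:circle}, every $B$ near $B^0$ has $N$ potentials, the $k$-th of which has its $\dd z$-component uniformly close to $kJ_3$. Any two of them therefore differ at every point, and Lemma \ref{lem:reduction} applies.
\end{proof}

\section{Future prospects}

We have proved that the number of stable copies is unbounded only for the torus. We expect the same on every closed oriented 3-manifold, but our argument needs the explicit waves of Example \ref{ex:waves}. Non-trivial bundles, which exist only for groups that are not simply connected, are not covered either. For a non-trivial $\mathrm{SO}(3)$-bundle the map $\xi\mapsto B(\xi)$ has a kernel at some point, so that no connection is elliptic in the sense of Definition \ref{def:elliptic}. Finally, we do not know whether a closed 3-manifold can also carry a non-empty open set of connections without any copy.

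\renewcommand\refname{List of References}
\end{document}
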